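# Bound States and Transit Times in a Magnetic and a Weak Electric Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A charged particle moves outside a smooth convex scatterer, in a perpendicular magnetic field and a weak electric field $\varepsilon$. For every Larmor radius we determine which states are bound, up to an error of optimal order. The other states fill a layer of measure $\mathcal A\varepsilon^{2/3}+O(\varepsilon^{4/3})$, with $\mathcal A$ explicit. We also compute the transit time and the deflection of a particle arriving from infinity, for all impact parameters outside a set of length $O(\varepsilon^2)$.

In crossed electric and magnetic fields a charged particle drifts away, yet a hard obstacle can hold it forever. Berglund, Hansen, Hauge and Piasecki [1] proved this for a disc and weak fields. Berglund [2, 3] showed that the bound states of the unit disc have positive measure when $\varepsilon$ is small and the Larmor radius exceeds $1+c\varepsilon$. These results do not locate the edge of the bound region. In [3], transport in phase space and the transit time of an incoming particle were left as an open problem.

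Both questions concern grazing collisions, where the dynamics has a square-root singularity. For a class of near-integrable impact systems, Pnueli and Rom-Kedar [4] gave upper bounds on the width of the band affected by such a singularity; the exponent $2/3$ appears in their resonant case. Gorelyshev and Neishtadt [5] computed the jump of an adiabatic invariant at the onset of impacts in other slowly varying systems. A sequel to [1] by its last three authors is announced there. We could not consult it, and it may contain leading-order formulas for the disc.

We answer both questions in weak electric field, for any smooth scatterer of positive curvature and any Larmor radius. Section 1 states the results. Section 2 constructs an adiabatic invariant whose estimates remain uniform down to normal speeds of order $\varepsilon$. The remaining sections use it to find a KAM curve next to the separatrix, to follow the transit orbits, and to identify the bound states.

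## 1 The Scattering Problem

**Model:** We use the units of [3] and write $z=x+iy$. Between collisions $\ddot z=i\dot z-i\varepsilon$. The energy $\frac12|\dot z|^2+\varepsilon y$ is fixed at $\frac12(\mu^2+\varepsilon^2)$, where $\mu>0$ is arbitrary. The free trajectories are cycloids,
$$z=a+ib+\rho e^{i\varphi},\qquad \dot a=\varepsilon,\quad \dot b=0,\quad \dot\varphi=1,\quad \rho^2=\mu^2-2\varepsilon b .\tag{1}$$
The *centre* $a+ib=z+i(\dot z-\varepsilon)$ moves to the right by $\eta=2\pi\varepsilon$ per turn.

The scatterer $D$ is compact and convex. Its boundary $\gamma(s)$ is $C^\infty$, is parametrized counterclockwise by arclength, and has curvature $\kappa(s)>0$. The outward normal is $\mathbf n=e^{i\alpha(s)}$ and the tangent is $\mathbf t=i\mathbf n$. We put
$$g(s)=\mu(1+\mu\kappa(s)).$$
Throughout, $\varepsilon>0$ is sufficiently small, and the positive constants $c,C$ may depend on $D$ and $\mu$. We write $f_1\asymp f_2$ for $c\le f_1/f_2\le C$.

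A collision state is given by $s$ and the tangential velocity $u$, and the invariant measure is $ds\,du$. We denote its normal speed by $v>0$. A state is *free* if, forwards or backwards in time, its trajectory drifts to infinity after finitely many collisions. Otherwise it is *bound*. Apart from the usual null set of singular trajectories, bound states return to $D$ forever in both directions of time.

The cycloid which grazes $D$ at $\gamma(s)$ with $u<0$ has its centre at height
$$Y(s)=y(s)+\sqrt{\mu^2+\varepsilon^2-2\varepsilon y(s)}\,\sin\alpha(s)-\varepsilon,\qquad y(s)=\operatorname{Im}\gamma(s).\tag{2}$$
We have $Y'=(1+\mu\kappa+O(\varepsilon))\cos\alpha$. Thus $Y$ has exactly two critical points, both nondegenerate: a maximum $b_+$ at the top of $D$ and a minimum $b_-$ at the bottom.

**Bound states:** Define the threshold speed
$$v_*(s)=\big[3\pi\varepsilon\,g(s)\,(b_+-Y(s))\big]^{1/3}.$$

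**Theorem 1.** *There is a constant $C$ such that:*

1. *Every state with $u\ge0$ or $v>v_*(s)+C\varepsilon$ is bound.*
2. *Every state with $u<0$ and $v<v_*(s)-C\varepsilon$ is free.*

*In statement 1, $C\varepsilon$ cannot be replaced by $o(\varepsilon)$. The free states have measure*
$$\mathcal A\,\varepsilon^{2/3}+O(\varepsilon^{4/3}),\qquad 
\mathcal A=\frac{(3\pi)^{2/3}}{2\mu}\oint\big[g\,(b_+-Y)\big]^{2/3}_{\varepsilon=0}\,ds .\tag{3}$$

In particular, the proportion of bound states tends to one. For the unit disc,
$$\mathcal A=\frac{(6\pi)^{2/3}\sqrt\pi\;\Gamma(7/6)}{\Gamma(5/3)}\,\frac{(1+\mu)^{4/3}}{\mu^{1/3}} .$$

**Transit:** Consider a particle arriving from infinity with impact parameter $b=\beta\in(b_-,b_+)$. Let $s_{\rm in}$ and $s_{\rm out}$ be the left and right solutions of $Y(s)=\beta$. The incoming cycloid is the one grazing at $s_{\rm in}$, shifted to the right by $\xi\eta$, for a unique *phase* $\xi\in(0,1]$.

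If the particle leaves, let $\beta'$ be its final impact parameter. The outgoing cycloid is the one grazing at $s_{\rm out}(\beta')$, shifted to the left by $\xi'\eta$, with $\xi'\in(0,1]$. Put
$$\mathcal N(\beta)=\frac12\int_{Y<\beta}\frac{(1+\mu\kappa)\,ds}{[3\pi\varepsilon\,g\,(\beta-Y)]^{1/3}},\qquad H(s)=4\sqrt{\pi g\,|\cos\alpha|^3},$$
and let $\zeta(\cdot,\cdot)$ be the Hurwitz zeta function.

**Theorem 2.** *Let $\delta=\min(b_+-\beta,\beta-b_-)$. There is a constant $C$ such that, if $\delta\ge C\varepsilon^2$, the particle leaves after $n$ collisions with $|n-\mathcal N(\beta)|\le2$, whatever its phase. The time from the first to the last collision is $2\pi\mathcal N(\beta)+O(1)$. Moreover, uniformly as $\varepsilon^2/\delta\to0$,*
$$n=\mathcal N(\beta)+1-\xi-\xi'+o(1),\tag{4}$$
$$\beta'-\beta=\sqrt\varepsilon\,\Big[H(s_{\rm out})\,\zeta(-\tfrac12,\xi')-H(s_{\rm in})\,\zeta(-\tfrac12,\xi)+o(\delta^{3/4})\Big].\tag{5}$$

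The scatterer thus speeds up the passage. The centre goes around it in a time of order $\varepsilon^{-1/3}$, whereas free drift over the same distance takes a time of order $\varepsilon^{-1}$.

**Corollary 1.** *Let $(\beta,\xi)$ be uniformly distributed in $(b_-,b_+)\times(0,1]$. The mean number of collisions, including the orbits not covered by Theorem 2, is*
$$\langle n\rangle=\frac{\mathcal A}{2\pi(b_+-b_-)}\,\varepsilon^{-1/3}+O(\varepsilon^{1/3}).$$
*If $\partial D$ is analytic, then $\beta,\xi,\xi'$ become independent and uniform as $\varepsilon\to0$. The limit law of $(\beta'-\beta)/\sqrt\varepsilon$ is then given by (5). Conditionally on $\beta$, it has mean zero and variance $\zeta(3)\,[H(s_{\rm in})^2+H(s_{\rm out})^2]/(16\pi^2)$.*

## 2 The Map near Grazing Incidence

**Poincaré section:** As in Nordmark's treatment of grazing [6], we continue the free trajectories through the scatterer and record their points of deepest penetration.

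Write $z=\gamma(s)-h\,\mathbf n(s)$. Near the grazing states with $u<0$, the variables $(s,h,\dot h)$ are coordinates on the energy shell. On these states $\ddot h=-g+O(\varepsilon)<0$. Hence $\Sigma=\{\dot h=0,\ |h|<h_0\}$ is a transversal annulus for a small fixed $h_0$.

For $\varepsilon=0$, the centre corresponding to $(s,h)\in\Sigma$ is $\gamma(s)+(\mu-h)\mathbf n(s)$. So, for small $\varepsilon$, the centre maps $\Sigma$ diffeomorphically onto a neighbourhood of a strictly convex curve, the image of $h=0$, with $h>0$ inside. A circle externally tangent to $D$ meets it at one point only. A turn through $\Sigma$ therefore contains exactly one collision if $h>0$, and none otherwise.

The dynamics on $\Sigma$ is $T=F\circ R$. The map $R$ sends the point of the incoming arc to that of the reflected arc, and is the identity for $h\le0$. The map $F$ is the return map of the free flow.

Both maps preserve the form $\omega=dx\wedge dp_x+dy\wedge dp_y$, where $p_x=\dot x+y/2$ and $p_y=\dot y-x/2$. On collision states $\omega=ds\wedge du$. On the energy shell, (1) gives $\omega=d(a-\varepsilon\varphi)\wedge db$. For a local determination of $\varphi$ on $\Sigma$, one free turn preserves $b$ and increases $a-\varepsilon\varphi$ by $\eta$. Writing $\Phi_f$ for the time-one map of a Hamiltonian $f$, we obtain the exact relation
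$$F=\Phi_{\eta b}.\tag{6}$$

This flow shifts cycloids, and their centres, to the right. A horizontal line does not re-enter a convex region. Consequently, if $h(p)>0\ge h(Tp)$, the collision at $p$ is the last one. The same holds backwards in time.

**Normal form:** The next result is a version with parameter of the interpolating Hamiltonian of Marvizi and Melrose [7].

**Proposition 1.** *There are coordinates $(q,I)\in\mathbb R/L\mathbb Z\times\mathbb R$ on $\Sigma$, depending smoothly on $\varepsilon\ge0$, such that $\omega=dq\wedge dI$ and $I$ has the sign of $h$. For $I=w^2>0$,*
$$R=\Phi_{A}+O(I^\infty),\qquad A(I)=\tfrac23I^{3/2}\big(1+O(I+\varepsilon)\big).$$
*Here $A/I^{3/2}$ is smooth, and the remainder vanishes to infinite order with all its derivatives. The collision $(s,v)$ of the point $(q,w^2)$ satisfies*
$$w=g^{-1/3}v\,\big(1+O(v^2+\varepsilon)\big),\qquad \bar q:=q+\tfrac w2=Q(s)+O(v^2+\varepsilon v),\tag{7}$$
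*where $Q(s)$ is the value of $q$ at $h=0$, and $Q'=(1+\mu\kappa)/(2g^{1/3})+O(\varepsilon)$.*

*Proof.* Replace $h$ by a positive multiple $\tilde h$ such that $\omega=ds\wedge d\tilde h$. Give $v$ a sign, negative on incoming states, and project boundary states to $\Sigma$ along the free flow. Since $\ddot h<0$, the projection has $\tilde h=t^2$, where $t$ is $v$ times a smooth positive function. So $t$ and the abscissa $s$ of the projection are smooth coordinates on boundary states.

In these coordinates $R=\iota_1\iota_2$, where $\iota_1$ is the reflection and $\iota_2(s,t)=(s,-t)$. Both involutions preserve $\omega=2t\,ds\wedge dt$, and $R(s,t)=(s+O(t),t+O(t^2))$.

Suppose that a map preserving $\omega$ has the form
$$\big(s+t^kf_1(s)+O(t^{k+1}),\ t+t^{k+1}f_2(s)+O(t^{k+2})\big),\qquad k\ge1 .$$
Then $f_1'+(k+2)f_2=0$, so its leading terms are the vector field of the Hamiltonian $2t^{k+2}f_1/(k+2)$. By induction on $k$, there is a unique formal series $A=\sum_{k\ge3}t^kA_k(s,\varepsilon)$ with $R=\Phi_A$. Since $\iota_2R\iota_2=R^{-1}$, this series is odd in $t$. By Borel's lemma we realize it as $\tilde h^{3/2}$ times a smooth function of $(s,\tilde h,\varepsilon)$.

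We compute its leading term for $\varepsilon=0$. To leading order, $h=v^2/(2g)$ and $\omega=(1+\mu\kappa)\,ds\wedge dh$. A collision moves the centre by $2|v|\mathbf t$. Hence $\partial_hA\simeq2\sqrt{2gh}$, that is,
$$(\tfrac32A)^{2/3}=2g^{1/3}h+O(h^2).$$
For small $\varepsilon$, the function $(\frac32A)^{2/3}$ therefore extends smoothly across $h=0$ and vanishes simply there. Take its action-angle variables $(q,I)$, with $I=0$ on $h=0$ and period $L=\oint(1+\mu\kappa)\,ds/(2g^{1/3})$. This gives the stated forms of $A$ and $Q'$.

Finally, with $w$ signed like $v$, the reflection is
$$(q,w)\mapsto\big(q-w+O(w^3+\varepsilon w),\,-w+O(w^\infty)\big).$$
It is also $(s,v)\mapsto(s,-v)$ in the collision variables. So $w$ is odd in $v$ to all orders, and $q-w/2$ is even up to $O(w^3+\varepsilon w)$. On incoming states this is (7). ∎

Put $U(q)=b(q,0)$, so that $U(Q(s))=Y(s)$. Let $q_\pm$ be the critical points of $U$, and let $r=|U'(q)|$. From the expression of the centre, $\partial_hb=-\sin\alpha+O(\varepsilon)$, so
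$$\partial_Ib(q_-,0)\ge c,\qquad \partial_Ib(q_+,0)\le-c .\tag{8}$$

We work in the *layer* $0<w\le C_0\eta^{1/3}$, with $C_0$ large and fixed. By (6) and Proposition 1, the image $(q_1,I_1)=T(q,I)$ satisfies there
$$q_1=q+w+O(\eta),\qquad I_1=I-\eta U'(q)+O(\eta w+\eta^2).\tag{9}$$

**Adiabatic invariant:** We use a small parameter which depends on the point:
$$\lambda=\sqrt{\eta/w}+\eta r/w^2 .$$
In the layer we have $\eta\le w\lambda^2$ and $w\le C\lambda$, and the length $\ell=w/\lambda$ is bounded.

The *box* around a point $(q^0,I^0)$ is the set $|\hat q|,|\hat I|\le\frac12$, where $\hat q=(q-q^0)/\ell$ and $\hat I=(I-I^0)/I^0$. In estimates on a box, the scales $\ell,w,\lambda$ are those of its centre.

**Proposition 2.** *For each $m\ge2$ there is a smooth function $J$ on the layer with the following properties. Where $\lambda$ is sufficiently small, and in every $C^k$ norm in box coordinates,*
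$$T=\Phi_J+O(\lambda^{m+1}),\tag{10}$$
$$J=\tfrac23w^3+\eta U(\bar q)+O(w^3\lambda^2)=\tfrac23w^3+\eta U(q)+O(w^3\lambda).\tag{11}$$
*The derivatives of $J$ in box coordinates are $O(w^3)$. In particular,*
$$J\circ T-J=O(w^3\lambda^{m+1}).\tag{12}$$

*Proof.* Let
$$J=A+\eta b+\tfrac12\eta A'\,\partial_qb+\cdots$$
be the Baker–Campbell–Hausdorff series of $\Phi_{\eta b}\circ\Phi_A$, truncated at degree $m$ (see [8]). It is a universal combination of iterated Poisson brackets of $A$ and $\eta b$. If both Hamiltonians are multiplied by a parameter, then $\Phi_J$ and $\Phi_{\eta b}\circ\Phi_A$ agree to order $m$ in that parameter.

Passing to box coordinates divides all Hamiltonians by $\ell I^0=w^3/\lambda$, and commutes with this construction. The rescaled $A$ has derivatives $O(\lambda)$. So does the rescaled $\eta b$. Indeed, $|\partial_qb|\le r+C\ell+Cw^2$ on the box, and
$$\eta r/w^2\le\lambda,\qquad \eta\ell/w^2=\eta/(w\lambda)\le\lambda,\qquad \eta/\ell\le\lambda^3 .$$
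Further derivatives only add the bounded factors $\ell$ and $w^2$.

Taylor's formula in the parameter $\lambda$ now gives (10). The remainder in Proposition 1 is harmless, since $w\le C\lambda$. The same scaling shows that the term of degree $j\ge2$ in $J$ is $O(w^3\lambda^{j-1})$. The three displayed terms equal $\frac23w^3+\eta U(\bar q)+O(\eta w^2)$, and $\eta w^2\le w^3\lambda^2$. This proves (11). ∎

## 3 An Invariant Curve next to the Separatrix

We use Moser's twist theorem [9] in the following form. There is an integer $k$ with this property. Consider a smooth map of $\mathbb R/\mathbb Z\times[-1,1]$ into the cylinder, such that every simple closed curve around the annulus meets its image. If the map is sufficiently $C^k$-close to $(\tau,\Omega)\mapsto(\tau+\Omega,\Omega)$, then it has an invariant graph, as $C^1$-close as we wish to a circle $\Omega=\text{const}$.

We apply it to the map describing one complete revolution around the scatterer. Such return maps are a standard tool near smooth separatrices; see for instance [10].

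**Proposition 3.** *Let $m\ge7$ be large enough, and put $e=(J-\eta b_+)/(K\eta^3)$. For large $K$ and small $\varepsilon$, the map $T$ has an invariant graph $\mathcal C$ over $q$, on which $\frac12\le e\le2$ and $\lambda=O(K^{-1/6})$.*

*Proof.* The constants in this proof do not depend on $K$, provided $K\eta^2\le1$. Put
$$\Lambda=K^{-1/6},\qquad \sigma(q)=\big(K\eta^2+b_+-U(q)\big)^{1/2}\asymp K^{1/2}\eta+\operatorname{dist}(q,q_+).$$

*Step 1: the twist.* Consider the region $\frac14\le w^3/(\eta\sigma^2)\le4$. Since $r\le C\sigma$, we have there
$$\lambda\asymp(\eta/\sigma)^{1/3}\le\Lambda,\qquad \ell\asymp\sigma,\qquad w^3/(K\eta^3)\asymp(\Lambda/\lambda)^6 .\tag{13}$$
By (11), $\partial_IJ=w(1+O(\lambda))$ and $\partial_I^2J=(1+O(\lambda))/(2w)$. Each level $\frac12\le e\le2$ in this region is thus a graph $I(q,J)$ over the whole circle. The implicit function theorem in box coordinates gives
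$$\partial_JI\asymp w^{-1},\qquad -\partial_J^2I\asymp w^{-4},\qquad |\partial_q^i\partial_J^jI|\le Cw^{2-3j}\sigma^{-i}.$$

Lift $q$ to $[q_+-L,q_++2L]$. Let $\tau=\int_{q_+}^q\partial_JI\,dq$ be the time along the flow of $J$, and let $P(e)$ be the period. For $j\ge1$, the substitution $q=q_++K^{1/2}\eta\,t$ shows that
$$(K\eta^3)^j\oint w^{-1-3j}\,dq\asymp\Lambda^{-1}.$$
Hence $|\partial_e^j\tau|\le C/\Lambda$ at fixed $q$, and $-P'(e)\asymp1/\Lambda$.

Set $N=\lfloor P(1)\rfloor$ and $\Omega=N-P(e)$. Then $e$ and $\Lambda\Omega$ are functions of each other with bounded derivatives. The strip $|\Omega|\le5$ lies in $|e-1|\le C\Lambda$. In the coordinates $(\tau,\Omega)$, the map $\Phi_J$ is the translation $S(\tau,\Omega)=(\tau+1,\Omega)$. The shift $\Pi:q\mapsto q-L$ is
$$\Pi(\tau,\Omega)=(\tau-N+\Omega,\Omega).$$

*Step 2: one revolution.* Take a box centred in the strip. As a function of $(\hat q,\Omega)$, the quantity $\lambda\tau$ has bounded derivatives, and $\partial_{\hat q}(\lambda\tau)\asymp1$. So the change of variables $(\tau,\Omega)\mapsto(\hat q,\hat I)$ has bounded derivatives. By (13), the derivatives of its inverse up to order $k+1$ are bounded by a power of $1/\lambda$ whose exponent depends only on $k$.

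We now fix $m$ so large that (10) implies $T=S+O(\lambda^2)$ in the $C^k$ norm of $(\tau,\Omega)$. Over one revolution these errors add up to
$$\sum\lambda^2\le C\oint\lambda^2\,\frac{dq}{w}\le C\oint\eta^{1/3}\sigma^{-4/3}\,dq\le C\Lambda .$$
Write $S^{-j}T^j$ as the composition of the near-identity maps $S^{-i}TS^{i-1}$. The chain rule and Gronwall's inequality give
$$T^j=S^j+O(\Lambda)\quad\text{in }C^k,\qquad -10\le j\le N+10,\tag{14}$$
on $|\tau|\le10$, $|\Omega|\le3$. Thus $T_1=\Pi T^N$ is $O(\Lambda)$-close to $(\tau+\Omega,\Omega)$ there. It commutes with $T$.

*Step 3: passing to an annulus.* For $-\frac13\le\tau\le\frac43$, define $\Psi$ by interpolating with a fixed cutoff between the identity for $\tau\le\frac13$ and $TS^{-1}$ for $\tau\ge\frac23$. Extend it to $|\tau|\le8$, $|\Omega|\le2$ by the relation $\Psi S=T\Psi$. Then $\Psi=\mathrm{id}+O(\Lambda)$ in $C^k$.

The map $T_2=\Psi^{-1}T_1\Psi$ commutes with $S$. It therefore defines a map of the annulus $|\Omega|\le1$, which preserves $\Psi^*\omega$ and is $O(\Lambda)$-close to the standard twist.

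To check the intersection property, note that $T^*(I\,dq)-I\,dq=dG$ with $G$ periodic in $q$. This holds because $F$ is Hamiltonian and $R$ fixes $I=0$ pointwise. To an arc from a point $p$ to $Tp$, assign the number $\int I\,dq-G(p)$. This number is unchanged when $T$ or $\Pi$ is applied to the arc. By Stokes' formula, its difference for two such arcs is the signed area between the corresponding closed curves of the annulus. So the signed area between a circle and its $T_2$-image vanishes. As $T_2$ preserves area, it has the intersection property.

*Step 4: conclusion.* For large $K$, Moser's theorem gives a $T_2$-invariant graph of small slope. Let $\mathcal C_0$ be the $\Psi$-image of its part over $0\le\tau\le1$. By (14), the arcs $T^j\mathcal C_0$, $-3\le j\le N+3$, join into a graph over $\tau$ of small slope.

Invariance under $T_2$ means that $\Pi$ maps the end of this graph onto its beginning. It therefore projects to a closed $T$-invariant curve. This curve is a graph over $q$, because $\partial_\Omega\tau$ is bounded at fixed $q$. ∎

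## 4 Transit Orbits

We write $p_k=(q_k,I_k)=T^kp_0$.

**Entry and exit:** Close to $I=0$, where $J$ is not conserved, we iterate (9) directly.

**Lemma 1.** *Fix $M$, and suppose that $0<I_0\le M\eta r$, where $r=|U'(q_0)|$. As $\eta/r\to0$, for boundedly many steps in either direction and until $I$ ceases to be positive,*
$$I_{k+1}-I_k=-\eta U'(q_0)(1+o(1)),\qquad q_{k+1}-q_k=w_k+o(\sqrt{\eta r}).$$
*In particular, $p_0$ is free if $r/\eta$ exceeds a constant depending on $M$.*

*Proof.* By induction in (9), both $w_k$ and $q_k-q_0$ are $O(\sqrt{\eta r})=o(r)$. So $U'(q_k)=U'(q_0)(1+o(1))$, and the remainders in (9) have the stated size. In one direction of time, $I$ becomes nonpositive within $M+2$ steps. ∎

**Motion along the scatterer:** Given $\beta$, put
$$\Delta=\sqrt\delta,\qquad \theta=\eta/\Delta,\qquad \chi=(\eta\Delta)^{3/2},\qquad W(q)=\big[\tfrac32\eta(\beta-U(q))\big]^{1/3}.$$
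Let $(q_{\rm in},q_{\rm out})$ be the interval where $U<\beta$. The values $f_{\rm in},f_{\rm out}$ of $|U'|$ at its ends are of order $\Delta$.

In the rest of this section $\nu$ is a small auxiliary parameter. The symbol $o(\cdot)$ refers to $\theta\to0$ at fixed $\nu$. The constants in $O(\cdot)$ and $\asymp$ do not depend on $\nu$.

**Lemma 2.** *Fix $M$, let $\nu$ be small, and then let $\theta$ be small. Suppose that $p_0$ satisfies $\lambda\le\nu$ and $|J-\eta\beta|\le M\chi$. Then the orbit stays in the layer up to an index $N\ge0$ with*
$$q_N=q_{\rm out}+o(\Delta),\qquad I_N\asymp\eta\Delta/\nu,$$
$$J(p_N)-J(p_0)=O(\nu\chi),\qquad N=\int_{\bar q_0}^{\bar q_N}\frac{dq}{W}+O(\nu^{1/2}).$$

*Proof.* Call a point *admissible* if $\lambda$ is below a small fixed constant and $|J-\eta\beta|\le(M+1)\chi$. At such a point, (11) gives $w^3=W(q)^3+O(\lambda w^3+\chi)$.

We first show that $\chi\le Cw^3\lambda^{3/2}$. If $r\ge c\Delta$, this follows from $\lambda\ge\eta r/w^2$. If $r<c\Delta$ with $c$ small, then $|\beta-U(q)|\ge\Delta^2/2$. Since $\chi=\theta^{1/2}\eta\Delta^2$, this forces $w^3\ge c\eta\Delta^2$. The claim then follows from $\lambda\ge\sqrt{\eta/w}$. Hence admissible points have $q\in(q_{\rm in},q_{\rm out})$ and
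$$w=W(q)\,(1+O(\lambda))=W(\bar q)\,(1+O(\lambda^{3/2})).\tag{15}$$

Let $d=\min(q-q_{\rm in},q_{\rm out}-q)$. Since $U$ has just two nondegenerate critical points, we have $\beta-U\asymp d(\Delta+d)$ and $r\le C(\Delta+d)$, with $r\asymp\Delta$ for $d\le c\Delta$. Substituting in the definition of $\lambda$, we find
$$w^3\asymp\eta\,d(\Delta+d),\qquad \lambda\asymp\frac wd\asymp\psi(d):=\Big(\frac{\eta(\Delta+d)}{d^2}\Big)^{1/3}.\tag{16}$$
Thus $w^3\lambda^{3/2}\asymp\chi$ for $d\le\Delta$, and $w^3\lambda^6\asymp\eta^3\le\chi$ for $d\ge\Delta$. In both cases, (12) with $m\ge7$ gives
$$|J\circ T-J|\le C\chi\lambda^2.\tag{17}$$

Each step increases $q$ by an amount of order $\lambda d$. So an admissible orbit spends $O(1/\psi(t))$ steps in the region $t\le d\le2t$. Since $\psi(2t)\le2^{-1/3}\psi(t)$, summing over dyadic $t$ yields
$$\sum\lambda_k^{\,j}\le C\,(\max\lambda_k)^{j-1},\qquad j=\tfrac32,\ 2 .\tag{18}$$

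Let $N$ be the first index at which $q$ lies in the second half of the interval and $\psi(d)\ge\nu$. In the first half, $\psi(d)$ decreases along the orbit. In one step, $d$ and $\lambda$ change by at most a factor $2$. So $\lambda_k\le C\nu$ for $k\le N$, as long as the preceding points are admissible. By (17) and (18), $|J(p_k)-J(p_0)|\le C\nu\chi$. For small $\nu$, induction shows that all points up to $p_N$ are admissible.

The index $N$ is finite, since the steps in $q$ are bounded below. We have $\psi(d_N)\asymp\nu$, whereas $\psi(\Delta)\asymp\theta^{1/3}$. Hence $d_N=o(\Delta)$, and (16) gives $I_N\asymp\eta\Delta/\nu$.

It remains to count the steps. By (9),
$$\bar q_{k+1}-\bar q_k=\tfrac12(w_k+w_{k+1})\,(1+O(\lambda_k^2)).$$
Also $|W'|\le CW/d$ and $|W''|\le CW/d^2$. With (15), we get
$$\int_{\bar q_k}^{\bar q_{k+1}}\frac{dq}W=\frac{2(\bar q_{k+1}-\bar q_k)}{W(\bar q_k)+W(\bar q_{k+1})}\,(1+O(\lambda_k^2))=1+O(\lambda_k^{3/2}).$$
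Summing by (18) finishes the proof. ∎

**Proof of Theorem 2:** By (6), the first colliding point $p_0$ is obtained from $(q_{\rm in},0)$ by following the flow of $\eta b$ for a time $\xi$. Write $f=f_{\rm in}$. For bounded $k$, Lemma 1 gives
$$I_k=\eta f\,(\xi+k+o(1)),\qquad \bar q_k-q_{\rm in}=\sqrt{\eta f}\,\big(Z_k(\xi)+o(1)\big).$$
Here, by the Euler–Maclaurin formula,
$$Z_k(\xi):=\sum_{i=0}^{k-1}\sqrt{\xi+i}+\tfrac12\sqrt{\xi+k}=\tfrac23(\xi+k)^{3/2}+\zeta(-\tfrac12,\xi)+O(k^{-1/2}).$$

Take $k=\lceil1/\nu\rceil+1$, so that $\lambda_k=1/(\xi+k)+o(1)\le\nu$. Between $q_{\rm in}$ and $\bar q_k$ we have $U'=-f(1+o(1))$. From (11) and the definition of $W$,
$$J(p_k)=\eta\beta-(\eta f_{\rm in})^{3/2}\big[\zeta(-\tfrac12,\xi)+O(\nu^{1/2})+o(1)\big],\tag{19}$$
$$\int_{q_{\rm in}}^{\bar q_k}\frac{dq}W=\big(\tfrac32Z_k(\xi)\big)^{2/3}+o(1)=\xi+k+O(\nu^{1/2})+o(1).\tag{20}$$

By (19), Lemma 2 applies to $p_k$ with a constant $M$ independent of $\nu$. It brings the orbit to a point $p_{k+N}$ near $q_{\rm out}$. By Lemma 1, the last collision occurs $k'\asymp1/\nu$ steps later. Thus $n-1=k+N+k'$.

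The flow of $\eta b$ carries $Rp_{n-1}$ in time $\xi'$ to a point $(q',0)$, with $U(q')=\beta'$ and $q'=q_{\rm out}+o(\Delta)$. Counting backwards from there with Lemma 1, we get
$$I_{k+N}=\eta f_{\rm out}(\xi'+k'+o(1)),\qquad q'-\bar q_{k+N}=\sqrt{\eta f_{\rm out}}\,\big(Z_{k'}(\xi')+o(1)\big).$$
Therefore
$$J(p_{k+N})=\eta\beta'-(\eta f_{\rm out})^{3/2}\big[\zeta(-\tfrac12,\xi')+O(\nu^{1/2})+o(1)\big].\tag{21}$$
Using (15) at $p_{k+N}$, we also have
$$\int_{\bar q_{k+N}}^{q_{\rm out}}\frac{dq}W=\frac{W(\bar q_{k+N})^2}{\eta f_{\rm out}}+o(1)=\xi'+k'+O(\nu^{1/2})+o(1).\tag{22}$$

By Proposition 1,
$$\int_{q_{\rm in}}^{q_{\rm out}}\frac{dq}W=\mathcal N(\beta)+O(\varepsilon^{2/3}),\qquad |U'|=2g^{1/3}|\cos\alpha|\,(1+O(\varepsilon)).$$
Add (20), (22) and the count of Lemma 2. Then compare (19) with (21), using $J(p_{k+N})-J(p_k)=O(\nu\chi)$. Letting first $\theta$ and then $\nu$ tend to zero gives (4) and (5). The bound $|n-\mathcal N|\le2$ follows as soon as $\theta$ is below a fixed constant.

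Successive collisions are separated by a time $2\pi+O(w_i+w_{i+1}+\eta)$. By (9), $\sum w_i\le L+o(1)$. This gives the transit time. ∎

## 5 Bound States and Mean Transit Time

**Proof of Theorem 1:** Fix a small $\nu$ for which Lemma 2 holds with $M=1$. Take $K$ so large that $\lambda\le\nu$ on the curve $\mathcal C$ of Proposition 3.

*Step 1: free states lie below $\mathcal C$.* Consider a trajectory with a last collision; the case of a first collision is symmetric. Fix a small $h_1>0$, independent of $\varepsilon$.

Just after the last collision, the centre is at distance at least $\mu-h_1$ from $D$. Otherwise the drift would later bring it to exactly this distance. Its Larmor circle would then reach depth $h_1+O(\varepsilon)$ in $D$, causing another collision within one turn.

So the collision point is almost the point of $D$ nearest to the centre. By compactness, the collision is nearly grazing with $u<0$, and corresponds to a point $p\in\Sigma$. Since $I(Tp)\le0$, the point $Tp$ lies below $\mathcal C$. The homeomorphism $T$ preserves the two sides of $\mathcal C$. Hence $p$ and all its predecessors lie below $\mathcal C$, up to the first collision if there is one.

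*Step 2: bound states below $\mathcal C$.* All iterates of such a state have $I>0$ and lie below $\mathcal C$. Consider any one of them.

Suppose that $\lambda\le\nu$. Lemmas 2 and 1, with $\beta=J/\eta$, exclude the range $b_-+C\eta^2\le\beta\le b_+-C\eta^2$. Along the vertical segment up to $\mathcal C$, the parameter $\lambda$ decreases and $J$ increases. So $J\le\eta b_++2K\eta^3$. Thus either the point lies in
$$\mathcal U=\{\lambda\le\nu,\ |J-\eta b_+|\le C\eta^3\},$$
or $J\le\eta b_-+C\eta^3$. In the second case, (11) gives $w+|q-q_-|\le C\eta$.

Suppose instead that $\lambda>\nu$. Then $I\le C\eta(r+\eta)$. Lemma 1 forces $r\le C\eta$, and hence $w\le C\eta$.

Every iterate therefore lies in $\mathcal U$ or in one of the sets $B_\pm=\{w+|q-q_\pm|\le C\eta\}$. By (9), a point of $B_-$ cannot reach $\mathcal U\cup B_+$ in one step. An orbit entering $B_-$ would thus stay there. This is impossible: by (8), $q$ increases there by at least $c\eta$ at each step. So the bound states below $\mathcal C$ lie in $\mathcal U\cup B_+$. We may assume that $\mathcal C\subset\mathcal U$.

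*Step 3: on $\mathcal U\cup B_+$ we have $|v-v_*(s)|\le C\varepsilon$.* On $B_+$, both speeds are $O(\varepsilon)$.

On $\mathcal U$, put $w_*^3=\frac32\eta(b_+-U(\bar q))$. By (11),
$$|w^3-w_*^3|\le C(w^3\lambda^2+\eta^3).$$
Since $w\ge\eta$, this gives $w_*\le Cw$. The inequality $U'^2\le C(b_+-U)$ then implies
$$\eta r^2\le C(w_*^3+\eta w^2)\le Cw^3 .$$
Hence $\lambda^2\le C\eta/w$, and $w^3-w_*^3=O(\eta w^2)$. By (7), this becomes $v^3-v_*^3=O(\varepsilon v^2)$, which proves the claim.

*Step 4: conclusion.* In the variables $(s,v)$, the curve $\mathcal C$ winds around the annulus inside the band $|v-v_*|\le C\varepsilon$. The states in statement 1 are not below it, so they are bound by Step 1. The states in statement 2 are below it and outside the band, so they are free by Steps 2 and 3.

At fixed $s$, the states with $u<0$ and normal speed less than $v$ fill a $u$-interval of length $v^2/(2\mu)+O(v^4+\varepsilon v^2)$. Insert $v=v_*+O(\varepsilon)$. The formula for $Y'$ shows that $b_+-Y$ equals its value at $\varepsilon=0$ up to a factor $1+O(\varepsilon)$. Integration over $s$ gives (3).

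Finally, consider a collision at the top of $D$, where $v_*=0$, with $u<0$ and $v\le c\varepsilon$. Then $q=q_++O(w)$. Expanding the flow (6) to second order gives
$$I_1=w^2-\tfrac12\eta^2\,U''(q_+)\,\partial_Ib(q_+,0)+O(\eta w+\eta^3).$$
By (8) and $U''(q_+)<0$, this is negative for small $c$. These states are free, so the order of the error in statement 1 is optimal. ∎

**Proof of Corollary 1:** The first part is Kac's formula, as used for transit times in [11]. On incoming cycloids, $\omega=\eta\,d\xi\wedge d\beta$. The bouncing map is injective and preserves $\omega$. So the collision states of trajectories coming from infinity have measure $\eta\iint n\,d\xi\,d\beta$.

The total measure is finite, so states with a last collision but no first one form a null set. The integral therefore equals (3), which gives $\langle n\rangle$.

Now let $\partial D$ be analytic. Locally uniformly in $\beta$,
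$$\mathcal N(\beta)=\varepsilon^{-1/3}\mathcal N_0(\beta)+O(\varepsilon^{2/3}).$$
The function $\mathcal N_0$ is analytic, as one sees by mapping the interval of integration affinely onto $[0,1]$. It is positive and tends to zero at $b_-$, so its critical points are isolated.

By the Riemann–Lebesgue lemma, $\mathcal N(\beta)\bmod1$ becomes uniform and independent of $\beta$. By (4), $\xi'\equiv\mathcal N(\beta)-\xi+o(1)\pmod 1$, which proves the independence. Hurwitz's formula
$$\zeta(-\tfrac12,\xi)=\frac1{2\sqrt2\,\pi}\sum_{j\ge1}\frac{\cos(2\pi j\xi-3\pi/4)}{j^{3/2}}$$
shows that this function is continuous on the circle, with mean $0$ and mean square $\zeta(3)/(16\pi^2)$. The limit law and its moments now follow from (5). ∎

Two questions remain in weak field. One is the distribution of transit times for impact parameters within $O(\varepsilon^2)$ of $b_+$, where Theorem 2 does not apply. The other is the extension to nonconvex scatterers which a Larmor circle can touch at two points.
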